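# A short proof of the Jin–Moosa theorems on logarithmic-differential pullbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Moosa proved that if $x'=f(x)$ is internal to the constants with binding group not of dimension 3, then the system $x'=f(x),\ y'=xy$ is almost internal exactly when it splits. They also gave an explicit criterion for almost internality when $f$ has constant coefficients. We derive both theorems from one elementary statement: almost internality implies splitting as soon as $x'=f(x)$ has a single algebraic solution, possibly $\infty$. The proof consists of counting a transcendence degree, differentiating a shortest relation, and taking leading coefficients. It also applies to Liouvillian equations of any order.

## 1. Introduction

### Setting

We work in a saturated differentially closed field $\mathcal U$ of characteristic zero, with constants $\mathcal C$. The letters $F,K,L$ denote small differential subfields. We write $\overline K$ for the algebraic closure, $C_K$ for $K\cap\mathcal C$, and $K\mathcal C$ for the compositum. Put
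$$\ell(g)=g'/g,\qquad \ell(K)=\{\ell(g):g\in K^\times\}.$$
The set $\ell(K)$ is an additive group.

Fix $f,r\in F(X)$ and consider the system
$$x'=f(x),\qquad y'=r(x)\,y. \tag{S}$$
The case $r=X$ is the *logarithmic-differential pullback* of $x'=f(x)$.

A solution of (S), or of $x'=f(x)$, is *generic over* $L\supseteq F$ if its coordinates are algebraically independent over $L$. Generic solutions exist and are conjugate under $\operatorname{Aut}(\mathcal U/L)$. By quantifier elimination, the definitions of [JM] read as follows.

* The equation or system is *internal* if, for some $L\supseteq F$, the coordinates of a generic solution over $L$ lie in $L\mathcal C$. It is *almost internal* if they are algebraic over $L\mathcal C$. In both cases $L$ may be enlarged freely.
* The *binding group* of an internal equation is the group of permutations of its generic solutions over $F$ induced by $\operatorname{Aut}(\mathcal U/F\mathcal C)$.
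* The system (S) *splits* if, for a generic solution over $F$, we have $y^k=hw$ with $k\in\mathbb Z\setminus\{0\}$, $h\in F(x)^\times$ and $\ell(w)\in F$. Equivalently,
$$k\,r(x)\in F+\ell(F(x))\quad\text{for some integer }k\neq0 .$$

The two main theorems of [JM] are these.

**Theorem A.** *Let $F$ be a differential field. Suppose that $x'=f(x)$ is internal, with binding group not of dimension 3. Then its logarithmic-differential pullback is almost internal if and only if it splits.*

**Theorem B.** *Let $F$ be an algebraically closed field of constants. The logarithmic-differential pullback of $x'=f(x)$ is almost internal if and only if the following three conditions hold, where a subscript $X$ denotes $d/dX$:*

* *(i) $f\ne0$;*
* *(ii) $1/f=g_X$ or $1/f=c\,g_X/g$, for some $c\in F$ and $g\in F(X)$;*
* *(iii) $(kX-e)/f=h_X/h$, for some nonzero $k\in\mathbb Z$, $e\in F$ and $h\in F(X)$.*

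### Previous proofs

Jin and Moosa [JM, §5] treat binding groups of dimension 0, 1 and 2 by three different arguments. They use Hrushovski's classification of group actions on strongly minimal sets, a theorem of Kolchin on differential function fields with infinitely many automorphisms, and explicit cocycle computations.

Eagles and Jimenez [EJ1] prove splitting in any order when the binding group is linear and nilpotent, using definable groupoids. This excludes the two-dimensional case of Theorem A, and they leave solvable groups for future work. In [EJ2] they use binding groups to characterise almost internality for autonomous systems.

The simplest treatment I know is that of Kumbhakar and Srinivasan [KS].

* They show by an elementary argument that $x'=f(x)$ is internal exactly when $f$ is a polynomial of degree at most 2. The pullback is then almost internal exactly when the coefficient of $X^2$ is a nonzero rational number [KS, Theorems 2 and 4]. These results do not address splitting or the binding group, so they do not by themselves give Theorem A (see Remark 7).
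* They prove Theorem B for general $r$ [KS, Theorem 5]. That proof relies on Rosenlicht's theorem, two embedding theorems (into strongly normal and into Picard–Vessiot extensions), and the structure of Picard–Vessiot groups over constants.

### What is new

**Theorem 1.** *Let $F$ be any differential field. Suppose that $x'=f(x)$ has a solution in $\mathbb P^1(\overline F)$. If (S) is almost internal, then it splits.*

The equation $x'=f(x)$ need not be internal here. The proof (§2) takes about a page, has no case division, and uses no groups or differential Galois theory.

The hard directions of Theorems A and B then come down to finding one solution. For Theorem A, it exists because a proper algebraic subgroup of $\mathrm{PGL}_2$ has a finite orbit on $\mathbb P^1$ (§3). For Theorem B, it is a zero of $f$ or the point $\infty$ (§4). We also reprove the part of Rosenlicht's theorem [R] that gives condition (ii). These proofs assume no result of [JM], [EJ1], [EJ2] or [KS].

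Finally, §5 extends the argument to Liouvillian types of any order. For logarithmic-differential pullbacks, this covers the solvable case left open in [EJ1].

Some ingredients are borrowed. Lemma 2 is the classical Kolchin–Ostrowski argument, which is applied to independent solutions in [JM, §5.1]. In the zero-dimensional case, [JM, §5.3] evaluates at one of infinitely many solutions in $F$, chosen to avoid zeros and poles. The new point is that a single solution is enough if one takes leading coefficients instead of values, a device familiar from proofs of Liouville's theorem on elementary integrals.

## 2. Proof of Theorem 1

An element $b$ is a *solution* of $x'=f(x)$ if $f$ has no pole at $b$ and $b'=f(b)$. We call $\infty$ a solution if $0$ solves the equation $t'=-t^2f(1/t)$ satisfied by $t=1/x$. This means that $f=0$ or $\deg f\le 1$, where $\deg f$ is the degree of the numerator minus that of the denominator.

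Both cases have the same local description. Let $K\supseteq F$, let $x$ be generic over $K$, and let $b\in\mathbb P^1(K)$. Put $t=x-b$, or $t=1/x$ if $b=\infty$. Let $\mathcal O=K[t]_{(t)}$ be the local ring at $b$, with maximal ideal $\mathfrak m=t\mathcal O$. By definition, $b$ is a solution exactly when $t'\in\mathfrak m$. In that case the quotient rule gives $\mathcal O'\subseteq\mathcal O$, and the product rule gives $\mathfrak m'\subseteq\mathfrak m$. Hence
$$b\text{ is a solution}\iff \mathfrak m'\subseteq\mathfrak m. \tag{1}$$

**Lemma 2.** *Let $y_1,\dots,y_n\in\mathcal U^\times$ satisfy $\ell(y_i)\in K$. If they are algebraically dependent over $K\mathcal C$, then $\sum k_i\,\ell(y_i)\in\ell(K)$ for some integers $k_i$, not all zero.*

*Proof.* Choose a $K$-basis $B\subseteq\mathcal C$ of the ring $K[\mathcal C]$. Clearing denominators in an algebraic relation gives
$$u_1+\dots+u_m=0,\qquad u_j=g_j\,c_j\,y^{\eta_j},$$
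with $m\geq1$, $g_j\in K^\times$ and distinct pairs $(c_j,\eta_j)\in B\times\mathbb N^n$. Take such a relation with $m$ minimal.

Each $\ell(u_j)$ lies in $K$, and differentiating yields the shorter relation $\sum_{j\ge2}(\ell(u_j)-\ell(u_1))\,u_j=0$. So all the $\ell(u_j)$ are equal. Since $B$ is linearly independent over $K$, some $\eta_j$ differs from $\eta_1$. For this $j$ we get $\ell(y^{\eta_j-\eta_1})=\ell(g_1/g_j)\in\ell(K)$. ∎

**Lemma 3.** *Suppose that $x'=f(x)$ has a solution $b\in\mathbb P^1(F)$. Let $x$ be generic over $K\supseteq F$, and let $a\in K$. Then*
$$a\in F(x)+\ell(K(x))\quad\Longrightarrow\quad a\in F+\ell(K).$$

*Proof.* Let $t$ and $\mathfrak m$ be as above. Write $a=q+\ell(g)$ with $q\in F(x)$ and $g\in K(x)^\times$. Factor out the leading term of $g$ at $b$:
$$g=g_0\,t^m(1+v),\qquad g_0\in K^\times,\quad m\in\mathbb Z,\quad v\in\mathfrak m.$$
By (1), $\ell(1+v)=v'/(1+v)$ lies in $\mathfrak m$. Therefore
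$$q+m\,\ell(t)\ \in\ a-\ell(g_0)+\mathfrak m .$$
So $a-\ell(g_0)$ is the value at $t=0$ of $q+m\,\ell(t)$. This function belongs to $F(t)$, so its value lies in $F$. ∎

*Proof of Theorem 1.* We may assume that the solution lies in $\mathbb P^1(F)$. Indeed, an identity $k\,r(x)=e+\ell(h)$ over a finite Galois extension of $F$ gives one over $F$ on summing its conjugates.

Let $L$ witness almost internality, and let $(x,y)$ be generic over $L$. Then $y$ is algebraic over $F\mathcal C(s_1,\dots,s_d)$ for some $s_1,\dots,s_d\in L$. Take $n=d+1$ solutions $(x_i,y_i)$, each generic over $L$ and the preceding ones. They are conjugate to $(x,y)$ over $L$, and automorphisms preserve $\mathcal C$. So every $y_i$ is algebraic over the same field $F\mathcal C(s_1,\dots,s_d)$. As $n>d$, the $y_i$ are algebraically dependent over $F\mathcal C$.

Put $K_j=F(x_1,\dots,x_j)$. Lemma 2 gives integers $k_i$, with $k_1\ne0$ after renumbering, such that
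$$k_1r(x_1)+\dots+k_jr(x_j)\in F+\ell(K_j) \tag{2}$$
holds for $j=n$. If (2) holds for some $j\geq2$, then it holds for $j-1$: apply Lemma 3 with $K=K_{j-1}$, $x=x_j$ and $a=\sum_{i<j}k_ir(x_i)$. So (2) holds for $j=1$, which says that (S) splits. ∎

We also need the easy converse, noted in [JM, §2].

**Lemma 4.** *If $x'=f(x)$ is almost internal and (S) splits, then (S) is almost internal.*

*Proof.* Write $y^k=h(x)w$ with $\ell(w)=e\in F$. Choose $L$ that witnesses the almost internality of $x'=f(x)$ and contains some $w_0\neq0$ with $\ell(w_0)=e$. For $(x,y)$ generic over $L$, the element $x$ is algebraic over $L\mathcal C$, and $w/w_0\in\mathcal C$. Hence $y$ is algebraic over $L\mathcal C$. ∎

## 3. Proof of Theorem A

We use three textbook facts.

* **(F1)** Every differential field $K$ is linearly disjoint from $\mathcal C$ over $C_K$ [Ko, Ch. II, §1].
* **(F2)** The differential closure of $F$ is an elementary substructure of $\mathcal U$ whose constants are algebraic over $F$ [M, §2].
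* **(F3)** The binding group and its action are definable. Elements with the same type over $F\mathcal C$ are conjugate under $\operatorname{Aut}(\mathcal U/F\mathcal C)$ [TZ, §10.1]. Definable subsets of $\mathcal C^n$ are constructible [M], so definable subgroups of $\mathrm{PGL}_2(\mathcal C)$ are Zariski closed.

The next lemma is well known; compare the proof of [KS, Theorem 2].

**Lemma 5.** *Let $L\supseteq F$ be algebraically closed, and let $x$ be a generic solution of $x'=f(x)$ over $L$. If $x$ is algebraic over $L\mathcal C$, then the constant field of $L(x)$ is $C_L(z)$ for some $z\notin L$. If $x\in L\mathcal C$, then moreover $L(x)=L(z)$.*

*Proof.* Let $E$ be the constant field of $L(x)$. By (F1), $L(x)$ and $L\mathcal C$ are linearly disjoint over $LE$. So $x$ is algebraic over $LE$, and it lies in $LE$ if it lies in $L\mathcal C$.

By Lüroth's theorem, $LE/L$ is a function field of genus 0. By (F1) again, it is obtained from $E/C_L$ by extension of scalars. Thus $E/C_L$ is a function field of genus 0 over an algebraically closed field, so $E=C_L(z)$. ∎

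**Proposition 6.** *If $x'=f(x)$ is internal and has no solution in $\mathbb P^1(\overline F)$, then its binding group $G$ is definably isomorphic to $\mathrm{PGL}_2(\mathcal C)$.*

*Proof.* Let $S$ be the set of all solutions in $\mathbb P^1(\mathcal U)$. By hypothesis $\infty\notin S$.

No $b\in S$ is algebraic over $F\mathcal C$. Otherwise there would be a polynomial $P$ over $F$ and a tuple $c$ of constants with $P(b,c)=0$ and $P(X,c)\ne0$. By (F2), such a solution $b$ and constants $c$ could be found in the differential closure of $F$. Then $c$, and hence $b$, would be algebraic over $F$. It follows that all elements of $S$ are generic over $F$ and have the same type over $F\mathcal C$. By (F3), $G$ is transitive on $S$.

By Lemma 5, a generic solution over a suitable $L$ has the form $x=M(z)$, with $M\in\mathrm{PGL}_2(L)$ and $z'=0$. Condition (1) does not depend on the coordinate, so $M$ maps the solutions of $z'=0$ onto $S$. That is, $S=M(\mathbb P^1(\mathcal C))$.

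An automorphism $\sigma$ fixing $F\mathcal C$ sends $M(c)$ to $\sigma(M)(c)$. In the coordinate $c\in\mathbb P^1(\mathcal C)$, it therefore acts by the Möbius transformation $M^{-1}\sigma(M)$. By (F3), this identifies $G$ with a closed subgroup of $\mathrm{PGL}_2(\mathcal C)$ that is transitive on $\mathbb P^1(\mathcal C)$.

A proper closed subgroup has dimension at most 2. Its identity component is then solvable and fixes a point by the Lie–Kolchin theorem, so the subgroup has a finite orbit. Hence $G$ is all of $\mathrm{PGL}_2(\mathcal C)$. ∎

*Proof of Theorem A.* Since $\dim\mathrm{PGL}_2=3$, Proposition 6 gives a solution in $\mathbb P^1(\overline F)$. Apply Theorem 1 and Lemma 4. ∎

**Remark 7.** Combining Proposition 6 with [KS] makes the splitting explicit. In the almost internal case of Theorem A, they show that $f=\alpha X^2+\beta X+\gamma$ with $\alpha\in\mathbb Q^\times$. Proposition 6 supplies a solution $b\in\overline F$, and $\ell(x-b)=\alpha x+(\alpha b+\beta)$. This route is not available for Theorem B, where $f$ need not be a polynomial.

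**Remark 8.** For polynomial $f$ and $r=X$, the hypothesis of Theorem 1 is necessary for splitting. If $kx-e=\ell(h)$ with $k\neq0$, then $h\notin F$, so $h$ has order $m\neq0$ at some $b\in\overline F$. The residue of $\ell(h)$ at $b$ is $m(f(b)-b')$. It must vanish, so $b$ is a solution.

## 4. Proof of Theorem B

Here $F$ is an algebraically closed field of constants, so $h(x)'=f(x)h_X(x)$ for all $h\in F(X)$.

**Necessity of (i) and (iii).** If $f$ has a zero in $F$, that zero is a solution. Otherwise $\deg f\le0$, and $\infty$ is a solution. So Theorem 1 applies and gives
$$kX-e=f\cdot h_X/h$$
with $k\ne0$, $e\in F$ and $h\in F(X)^\times$. The left side is nonzero, so (i) and (iii) hold.

**Necessity of (ii).** This is Rosenlicht's theorem [R], which [JM] and [KS] cite. We include a proof.

Take $L$, $x$ and $z$ as in Lemma 5. The derivation of $L(x)$ is $D+\partial$, where $D$ differentiates coefficients and kills $x$, and $\partial=f(x)\,d/dx$. These two derivations commute because $f$ has constant coefficients. So $\partial z$ is again a constant, and
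$$\partial z=-Dz=R(z)\quad\text{for some nonzero }R\in C_L(Z).$$

On $\mathbb P^1(L)$, the derivation $D$ creates no new poles, and it takes a pole of order $m$ to one of order at most $m+1\le 2m$. Since $z:\mathbb P^1(L)\to\mathbb P^1(L)$ is surjective, $R$ is a polynomial of degree at most 2.

The vector field $R(Z)\,d/dZ$ thus has either one double zero or two simple zeros on $\mathbb P^1(C_L)$. A Möbius change of $z$ over $C_L$ moves them to $\{\infty\}$ or $\{0,\infty\}$. After scaling, we get $\partial z=1$ or $\partial z=z/c$ with $c\in C_L^\times$. This is (ii) with coefficients in $L$.

Once the degree of $g$ is bounded, (ii) is a system of polynomial equations and inequations over $F$ in $c$ and the coefficients of $g$. As $F$ is algebraically closed, the system has a solution in $F$.

**Sufficiency.** By (ii), $g\notin F$, and $u=g(x)$ satisfies $u'=1$ or $u'=u/c$. Hence $u\in L\mathcal C$ as soon as $L$ contains a nonzero solution of that equation, and then $x$ is algebraic over $L\mathcal C$. By (iii), the system splits. Apply Lemma 4. ∎

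Conditions (i)–(iii) in fact make the type of every solution almost internal, generic or not. If $x\notin F$, the same linear equations hold for $g(x)$ and $y^k/h(x)$. If $x\in F$, then $y'=xy$ is itself linear over $F$. For $f\ne0$, the proof of Theorem B also works with $r$ in place of $X$ in the numerator of (iii), which recovers [KS, Theorem 5].

## 5. Higher order

This section is not needed for Theorems A and B.

Call $a\in\mathcal U$ *Liouvillian over $F$* if it lies in a tower $F=F_0\subseteq\dots\subseteq F_s$ with $F_i=F_{i-1}(t_i)$, where each $t_i$ is algebraic over $F_{i-1}$ or satisfies $t_i'=\alpha_it_i+\beta_i$ with $\alpha_i,\beta_i\in F_{i-1}$. New constants are allowed. Write $F\langle a\rangle$ for the differential field generated by $a$ over $F$.

**Theorem 9.** *Let $F$ be algebraically closed and let $a$ be Liouvillian over $F$. Let $y$ be transcendental over $F\langle a\rangle$ with $y'=ay$. If $\operatorname{tp}(y/F)$ is almost $\mathcal C$-internal, then it splits: $ka\in F+\ell(F\langle a\rangle)$ for some integer $k\neq0$.*

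*Proof.* Choose $L$ independent from $y$ over $F$, with $y$ algebraic over $L\mathcal C$. As in §2, sufficiently many independent realisations $y_1,\dots,y_n$ of $\operatorname{tp}(y/L)$ are algebraically dependent over $F\mathcal C$. The elements $a_i=\ell(y_i)$ are independent conjugates of $a$ over $F$. Put $K_j=F\langle a_1,\dots,a_j\rangle$. Lemma 2 gives, for $j=n$ and after renumbering,
$$k_1a_1+\dots+k_ja_j\in F+\ell(K_j),\qquad k_1\ne0.$$
It suffices to pass from such a relation for $j\geq2$ to one for $j-1$.

Put $K=K_{j-1}$ and $u=\sum_{i<j}k_ia_i\in K$. Choose a tower $F_0\subseteq\dots\subseteq F_s$ containing $a_j$. After moving it by an automorphism over $F\langle a_j\rangle$, we may assume that $F_s$ is independent from $K$ over $F$. As $F$ is algebraically closed, $F_s$ and $K$ are then linearly disjoint over $F$. We have $u\in F_s+\ell(KF_s)$.

Suppose that $mu\in F_i+\ell(KF_i)$ for some $m\geq1$ and $i\geq1$.

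* If $t_i$ is transcendental over $F_{i-1}$, it is also transcendental over $KF_{i-1}$, and $\infty$ solves its equation. Lemma 3 gives $mu\in F_{i-1}+\ell(KF_{i-1})$.
* If $t_i$ is algebraic of degree $d$ over $F_{i-1}$, take the trace from $KF_i$ to $KF_{i-1}$. It maps $F_i$ into $F_{i-1}$ by linear disjointness, and it maps $\ell(g)$ to $\ell(\operatorname{Norm}g)$. So $dmu\in F_{i-1}+\ell(KF_{i-1})$.

Descending the tower, we find that a positive multiple of $u$ lies in $F+\ell(K)$, as required. ∎

**Corollary 10.** *Let $F$ be algebraically closed, and let $p\in S_1(F)$ be $\mathcal C$-internal with solvable linear binding group. If the logarithmic-differential pullback of $p$ is almost $\mathcal C$-internal, then it splits.*

*Proof.* Let $\bar a$ be a fundamental system of solutions of $p$, and let $C_0$ be the algebraic closure of the constants of $F\langle\bar a\rangle$. Then $FC_0\langle\bar a\rangle/FC_0$ is strongly normal, and the $\mathcal C$-points of its Galois group form the binding group [M, §9].

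Over algebraically closed constants, a strongly normal extension with linear Galois group is Picard–Vessiot, and a Picard–Vessiot extension with solvable Galois group is Liouvillian [Ko, Ch. VI]. The resulting tower involves only finitely many elements of $C_0$, and each can be adjoined by a step $t'=0$. So the realisations of $p$ are Liouvillian over $F$, and Theorem 9 applies. ∎
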